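# Large deviations and sharp asymptotics for Toda Gibbs ensembles with measurable potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a large deviation principle for the eigenvalues of the periodic Toda Lax matrix under generalized Gibbs ensembles, with an explicit rate function and in the strong topology. The potential need only be measurable and may take the value +∞. The only hypothesis is an integrability condition which, for potentials with monotone tails, is necessary for the ensemble to exist. Under a logarithmic lower bound on the potential, we also find the partition function up to a factor 1+o(1) and prove a central limit theorem for every square-integrable test function.

## 1. Introduction

For $N\ge3$ and $r,b\in\mathbb R^N$, let $L$ be the symmetric periodic Jacobi matrix with $L_{jj}=b_j$ and $L_{j,j+1}=a_j=e^{-r_j/2}$. Let $\lambda_1,\dots,\lambda_N$ be its eigenvalues, $\hat\mu$ their empirical measure, and $S=\sum_j r_j$.

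Let $W:\mathbb R\to(-\infty,+\infty]$ be Borel, with $w=e^{-W}$ not almost everywhere zero. The generalized Gibbs ensemble at pressure $P>0$ is
$$d\mathbb P_N=Z_N^{-1}e^{-PS}\prod_k w(\lambda_k)\,dr\,db .$$

### Previous results

* Spohn [Sp1] identified the limit of $\hat\mu$ for polynomial $W$ as $\partial_P(P\mu_P)$. Here $\mu_P$ is the equilibrium measure of the high-temperature β-ensemble.
* Guionnet and Memin [GM] proved this convergence, and a large deviation principle (LDP) in the weak topology, for continuous $W$ with $W(x)\sim ax^{2k}$. Their rate function is not explicit.
* Grava, Guionnet, Kozlowski and Little [GGKL] proved an LDP with the explicit rate function predicted by Doyon [Do] and Spohn [Sp2]. They work at fixed stretch $S=N\ell$, $\ell>0$, with or without the constraint $\sum b_j=0$. Their potentials are continuous, real valued, bounded below, and subject to growth conditions.
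* Mazzuca and Memin [MM] proved a central limit theorem for polynomial potentials and polynomial test functions, using transfer operators.

### New results

Write $\langle x\rangle=\sqrt{1+x^2}$, $\psi(x)=\log\langle x\rangle$ and $U_\mu(x)=\int\log|x-y|\,d\mu(y)$. We identify densities with measures. For a finite measure $m$, let $H(\mu|m)=\int\log\frac{d\mu}{dm}\,d\mu$, or $+\infty$ if $\mu\not\ll m$. Define
$$J(\mu,\ell)=H\big(\mu\,\big|\,w\,(\ell+2U_\mu)_+\big)-1$$
if $\int\psi\,d\mu<\infty$, and $J=+\infty$ otherwise.

The *strong topology* (τ-topology) on $\mathcal P(\mathbb R)$ is generated by integrals of bounded Borel functions. All our LDPs have speed $N$ and concern Borel sets, with interior and closure taken in this topology.

In Section 5 we construct $\mu_P$ for measurable $W$. The density $n_P=P\mu_P$ satisfies, for a constant $c_P$,
$$n_P=e^{c_P}\,w\,e^{2U_{n_P}}\quad\text{a.e.},\qquad \int n_P=P. \tag{1}$$

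**Theorem A.** Assume that
$$\int w(x)\langle x\rangle^{2P+\varepsilon}dx<\infty\quad\text{for some }\varepsilon>0. \tag{A}$$

1. $N^{-1}\log Z_N\to-c_P$.
2. Under $\mathbb P_N$, $\hat\mu$ satisfies the LDP in the strong topology, with good convex rate function
$$T_P(\mu)=\inf_{\ell\in\mathbb R}\{P\ell+J(\mu,\ell)\}-c_P .$$
3. The unique zero of $T_P$ is $\nu_P=\partial_Pn_P$, the derivative existing in the strong topology. It satisfies $\nu_P=n_P(\ell_P+2U_{\nu_P})$ for some $\ell_P\in\mathbb R$. In particular, $\int f\,d\hat\mu\to\int f\,d\nu_P$ almost surely for every bounded Borel $f$.

Conversely, suppose that $W(x)$ and $W(-x)$ are nondecreasing for large $x$. If $Z_N<\infty$ for a single $N\ge3$, then (A) holds.

For example, if $W=\alpha\log\langle x\rangle$, the LDP holds for $\alpha>2P+1$, and the ensemble does not exist for $\alpha\le 2P+1$.

**Theorem B.** Assume that $w$ has finite moments of all orders. Put $\varphi(\ell)=\inf_\mu J(\mu,\ell)$ and $\ell_*=\inf\{\ell:\varphi(\ell)<\infty\}$, and let $\ell>\ell_*$. Under the probability measure proportional to $\prod_k w(\lambda_k)$ on the hyperplane $\{S=N\ell\}$, $\hat\mu$ satisfies the LDP in the strong topology, with good rate function $J(\cdot,\ell)-\varphi(\ell)$. Its unique zero is $\nu_P$ for some $P>0$ with $\ell_P=\ell$. If $\{W<\infty\}$ has infinite Lebesgue measure, then $\ell_*=-\infty$.

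**Theorem C.** Assume that $W\ge(2P+2+\varepsilon)\psi-C$ for some $\varepsilon>0$ and $C<\infty$. Then
$$Z_N=e^{-Nc_P}(1+o(1)).$$
For every $f\in L^2(\nu_P)$, the variable $\sqrt N\int f\,d(\hat\mu-\nu_P)$ converges in law under $\mathbb P_N$ to a centred Gaussian of variance $\int u^2d\nu_P$. Here $u\in L^2(\nu_P)$ is the unique solution of
$$u-2U_{un_P}=f+\text{const},\qquad \int u\,n_P=0 .$$

Theorems A and C apply to every potential in [GM]. The form of $J$ is due to the works cited above, and the variance is the "dressing" formula of generalized hydrodynamics [Do, Sp2]. What is new is the absence of any regularity assumption, the optimal growth condition, the strong topology, and Theorem C beyond polynomial potentials. We do not treat the constraint $\sum b_j=0$.

The main tools are an exact electrostatic factorization of the eigenvalue density (Lemma 2) and an upper bound valid for every configuration (Proposition 4).

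## 2. Potential theory

Let $d(x,y)=|x-y|/(\langle x\rangle\langle y\rangle)=|\sin(\arctan x-\arctan y)|$, and put
$$\chi=-2\log d\ge0,\qquad \mathcal E(\alpha,\beta)=-2\iint\log|x-y|\,d\alpha\,d\beta,\qquad \mathcal E(\alpha)=\mathcal E(\alpha,\alpha).$$
Let $\mathcal M$ be the set of finite positive measures $\alpha$ with $\int\psi\,d\alpha<\infty$ and $\iint\chi\,d\alpha\,d\alpha<\infty$. We use two standard facts for $\alpha,\beta\in\mathcal M$.

**(F1)** We have $\chi\in L^1(\alpha\otimes\beta)$, and $\iint\chi\,d(\alpha-\beta)^{\otimes2}\ge0$, with equality only if $\alpha=\beta$. If the masses agree, this integral equals $\mathcal E(\alpha-\beta)$.

This follows from $-\log|\sin\vartheta|=\log2+\sum_{m\ge1}m^{-1}\cos2m\vartheta$. Positivity of $\mathcal E$ at total mass zero also holds for compactly supported measures of finite energy in $\mathbb C$ [ST, Lemma I.1.8].

**(F2)** Suppose $\alpha\neq0$ and $\alpha(\mathbb R)\ge\beta(\mathbb R)$. If $U_\alpha+c\ge U_\beta$ holds $\alpha$-a.e., it holds everywhere on $\mathbb R$.

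For compactly supported measures in $\mathbb C$, this is the domination principle [ST, Theorem II.3.2], which requires finite energy only of $\alpha$. To reduce to that case, apply $x\mapsto1/(x-i)$, which turns $d$ into Euclidean distance, and add $(\alpha(\mathbb R)-\beta(\mathbb R))\delta_0$ to the image of $\beta$.

## 3. The eigenvalue density

Let $\lambda_1<\dots<\lambda_N$, and put
$$p(x)=\prod_j(x-\lambda_j),\quad s=4e^{-S/2},\quad I_k=(\lambda_k,\lambda_{k+1}),\quad m_k=\max_{I_k}|p| .$$
Call $I_k$ *negative* if $p<0$ on it. Let $\phi_s=\sqrt{p/(p+s)}$ where $p\notin[-s,0]$, and $\phi_s=0$ elsewhere.

For $x\in\prod_{k<N}I_k$, let $C(x,\lambda)$ be the determinant with rows $(1/(x_k-\lambda_j))_j$, $k<N$, and last row $(1,\dots,1)$. Cauchy's formula gives
$$|C(x,\lambda)|=\frac{\prod_{k<l}|x_k-x_l|\prod_{i<j}|\lambda_i-\lambda_j|}{\prod_k|p(x_k)|}. \tag{2}$$

The first lemma is the classical separation of variables [vM], which is also the starting point of [GGKL]. We include a proof to fix the constant.

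**Lemma 1.** The image of $dr\,db$ under $(r,b)\mapsto(\lambda,S)$ is $D\,d\lambda\,dS$, where
$$D(\lambda,S)=2^{N-1}\int_{\prod I_k}|C(x,\lambda)|\prod_k\phi_s(x_k)\,dx . \tag{3}$$
The same formula holds on each hyperplane of fixed $S$.

*Proof.* Delete the last row and column of $L$. The resulting matrix, of size $n=N-1$, has eigenvalues $x_1<\dots<x_n$, characteristic polynomial $\tilde p$, and unit eigenvectors $e^k$. Under the bijection between Jacobi matrices and their spectral data, the Jacobian formula of [DE] reads
$$\prod_{j\le n}db_j\prod_{j<n}dr_j=\prod_{k\le n}dx_k\prod_{k<n}d\log(e^k_1/e^n_1)^2 .$$
Put $u_k=a_Ne_1^k$, $v_k=a_{N-1}e_n^k$ and $t_k=\log|u_k/v_k|$. Cramer's rule gives $u_kv_k=s/(4\tilde p'(x_k))$, so $t_k=\log u_k^2+\log|4\tilde p'(x_k)/s|$. Hence $dr\,db=dS\,db_N\,dx\,dt$, with $t$ ranging over $\mathbb R^n$.

The Schur complement formula gives
$$y_k:=p(x_k)=-\tilde p'(x_k)(u_k+v_k)^2=-\tfrac s2\big(1+(-1)^{n-k}\cosh t_k\big).$$
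The map $t_k\mapsto y_k$ is two-to-one, with $|dt_k|=dy_k/\sqrt{y_k(y_k+s)}$. The numbers $y_k$ and $b_N=\sum\lambda_j-\sum x_k$ determine $p$, and the signs of the $y_k$ force its roots to interlace $x$. Finally, $\lambda\mapsto(y,b_N)$ has Jacobian $|C|\prod|y_k|$. ∎

Thus $D=0$ unless $(\lambda,S)$ is *admissible*, meaning that $m_k>s$ for every negative $I_k$. In that case $p+s$ has $N$ simple real roots. The set $p^{-1}[-s,0]$ then consists of $N$ disjoint *bands* $B_k$, and $\lambda_k$ is an endpoint of $B_k$. Define
$$q_j(x)=\frac{p(x)}{p'(x)(x-\lambda_j)},\qquad \omega(dx)=\frac{|p'|\,dx}{\pi\sqrt{|p|(s-|p|)}},\qquad Q_{kj}=\int_{B_k}q_j\,d\omega .$$
Note that $\omega(B_k)=1$.

Let $\nabla$ be the $(N-1)\times N$ difference matrix. For symmetric $A$, put $\det'A=\det(\nabla A\nabla^T)$. This depends only on the quadratic form of $A$ on zero-sum vectors, and it is monotone on forms that are nonnegative there. Moreover,
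$$\det{}'A=\mathbf 1^T\operatorname{adj}(A)\mathbf 1=\det(A+\mathbf 1\mathbf 1^T)-\det A. \tag{4}$$

**Lemma 2.** Let $(\lambda,S)$ be admissible. There are a symmetric matrix $E$ and signed measures $\sigma^u$ on the bands, linear in $u\in\mathbb R^N$, such that $\sigma^u(B_k)=u_k$ and $-2U_{\sigma^u}=(Eu)_k$ on $B_k$. We have
$$D=|\det Q|\,\det{}'E .$$
If $\sum u_k=0$, then $0\le u^TEu\le\mathcal E(\alpha)$ for every bounded signed density $\alpha$ on the bands with $\alpha(B_k)=u_k$.

*Proof.* The function $F_j(z)=\sqrt{p(z)/(p(z)+s)}\,/(z-\lambda_j)$ is holomorphic off the bands and is asymptotic to $1/z$. It has at worst inverse square root singularities, and its boundary values on the bands are purely imaginary. By Stieltjes inversion, it is the Cauchy transform of $\sigma_j=q_j\omega$, which therefore has mass one.

The continuous function $U_{\sigma_j}$ has derivative $\operatorname{Re}F_j$ along $\mathbb R$. So $-2U_{\sigma_j}$ is a constant $M_{kj}$ on $B_k$, and
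$$(\nabla M)_{kj}=-2\int_{I_k}\frac{\phi_s(x)}{x-\lambda_j}\,dx .$$
Since $C$ has constant sign, (3) becomes $D=\big|\det\binom{\nabla M}{\mathbf 1^T}\big|$.

If $Qc=0$, then $\sum c_j\sigma_j$ has zero mass and constant potential on each band. It thus has zero energy, and (F1) gives $c=0$. So we may put $E=MQ^{-1}$ and $\sigma^u=\sum_j(Q^{-1}u)_j\sigma_j$. Then $u^TEu'=\mathcal E(\sigma^u,\sigma^{u'})$, so $E$ is symmetric.

As $\mathbf 1^TQ=\mathbf 1^T$, we get $D=|\det Q|\,\big|\det\binom{\nabla E}{\mathbf 1^T}\big|$. Multiplying on the right by the unimodular matrix $(\nabla^T,e_1)$ identifies the last factor as $\det'E$. Finally, $\mathcal E(\alpha-\sigma^u,\sigma^u)=0$, so $\mathcal E(\alpha)=u^TEu+\mathcal E(\alpha-\sigma^u)$. Both terms are nonnegative by (F1). ∎

The matrix $Q$ blows up when a gap in a negative interval closes. The next lemma lets us open these gaps by lowering $s$.

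**Lemma 3.** There is a universal bounded function $\gamma\ge1$, with $\gamma(h)\to1$ as $h\to\infty$, that has the following property. If $I_k$ is negative, $h=\log(m_k/s)>0$ and $0<s'\le s/3$, then for every $i$,
$$\int_{I_k}\frac{\phi_s\,dx}{|x-\lambda_i|}\le\gamma(h)\int_{I_k}\frac{\phi_{s'}\,dx}{|x-\lambda_i|}. \tag{5}$$

*Proof.* On $I_k$ put $\tau(x)=\log(m_k/|p(x)|)$. Then $\tau''=\sum_j(x-\lambda_j)^{-2}$, and $\tau$ attains its minimum $0$ at a point $x_0$. Treat each side of $x_0$ separately, with $\tau$ as the variable:
$$\frac{|dx|}{|x-\lambda_i|}=f(\tau)\,d\tau,\qquad f=\frac1{|x-\lambda_i||\tau'|}=|q_i(x)| .$$
Let $\mathcal N=\int_0^{h+1}f$. Since $\phi_{s'}\ge1$ for $\tau<h+1$, this side contributes at least $\mathcal N$ to the integral on the right of (5).

From $\tau''\ge(x-\lambda_i)^{-2}$ we get
$$\frac{d}{d\tau}\frac1f=\pm1+\frac{|x-\lambda_i|\,\tau''}{|\tau'|}\ge f-1 .$$
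It follows that $f(\tau-u)\ge f(\tau)/(1+u)$ for $0<u<\tau$. Indeed, if $f(\tau)\le1$, use $(1/f)'\ge-1$. Otherwise use that $f$ decreases wherever $f>1$. Hence $f(\tau)\le\mathcal N/\log(1+\tau)$ for $\tau\le h$.

If $|x-x_0|\le\frac12\tau''(x_0)^{-1/2}$, all the ratios $|x-\lambda_j|/|x_0-\lambda_j|$ lie in $[\frac12,\frac32]$. This range covers $\tau\le1/18$. There $\sqrt\tau f(\tau)$ is constant up to universal factors, so $f\le C\mathcal N\tau^{-1/2}$. Altogether,
$$f(\tau)\le C\mathcal N\big(\tau^{-1/2}+1/\log(2+\tau)\big)\quad\text{on }(0,h].$$
This side contributes to the left of (5) the amount
$$\int_0^h\frac{f(\tau)\,d\tau}{\sqrt{1-e^{\tau-h}}}\le\mathcal N+C\int_0^hf(h-u)\,u^{-1/2}e^{-u/2}du . \tag{6}$$
The last term is $O(\mathcal N)$ uniformly in $h$, and $o(\mathcal N)$ as $h\to\infty$. ∎

Extend $D$ symmetrically in $\lambda$. Put $t_N=S/N+2\int\psi\,d\hat\mu$, and for $0<\eta<1$ put
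$$g^\eta_{\mu,t}(x)=\Big(t+2\int\log\frac{|x-y|+\eta}{\langle y\rangle}\,d\mu(y)\Big)_++\eta(1+\psi(x)).$$
Then
$$\eta\le g^\eta_{\mu,t}/(1+\psi)\le C(1+t_+). \tag{7}$$

**Proposition 4.** For each $\eta$, uniformly in $(\lambda,S)$,
$$D\le e^{o(N)}N^N\prod_kg^\eta_{\hat\mu,t_N}(\lambda_k). \tag{8}$$
Moreover, $D>0$ implies
$$Nt_N\ge-2N-\frac4{N-2}\sum_k\psi(\lambda_k). \tag{9}$$

*Proof.* Assume admissibility and let $s'\le s/3$. Primes on $Q$ and $B_k$ refer to the level $s'$.

*Lowering the level.* Fix all $x_l$ with $l\ne k$ in (2), and expand $\prod_{l\ne k}(x-x_l)/p(x)$ in partial fractions. By interlacing, the residue at $\lambda_i$ is negative for $i\le k$ and positive for $i>k$. So $|C|$, as a function of $x_k\in I_k$, is a positive combination of the functions $1/|x_k-\lambda_i|$. We may therefore replace $\phi_s$ by $\phi_{s'}$ in (3), one variable at a time. On negative intervals we use (5), and on the others $\phi_s\le\phi_{s'}$. Let $\Pi$ be the product of the constants used.

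Let $\alpha_k$ be the uniform probability on the subinterval of $B'_k$ with endpoint $\lambda_k$ and length $\beta_k=\min(|B_k'|,N^{-6})$. The matrix $K_{kl}=1+\iint\chi\,d\alpha_k\,d\alpha_l$ is positive semidefinite. Lemma 2 and (4) give
$$D\le\Pi\,|\det Q'|\,\det K. \tag{10}$$

*The rows of $Q'$.* Since $p+s$ has only real roots, $(p+s)p''\le p'^2$. On the bands $B_k'$ this gives
$$\sum_jq_j^2=1-\frac{pp''}{p'^2}\le\frac{s}{p+s}\le\frac1{1-s'/s}. \tag{11}$$
So each row of $Q'$ has Euclidean norm at most $(1-s'/s)^{-1/2}$.

*The diagonal of $K$.* We have $\mathcal E(\alpha_k)=3-2\log\beta_k$, and $|p|=s'$ at the other end of $B'_k$. Hence
$$K_{kk}\le\max\Big\{12\log N,\ -2\log s'+2\sum_{j\ne k}\log(|\lambda_k-\lambda_j|+N^{-6})\Big\}+4\psi(\lambda_k)+5. \tag{12}$$

*Conclusion.* Take $s'=s/N$. Hadamard's inequality gives $|\det Q'|\le2$. The negative intervals with $m_k>Ns$ contribute $e^{o(N)}$ to $\Pi$.

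If $I_k$ is negative and $m_k\le Ns$, Markov's inequality $\max_{I_k}|p'|\le2N^2m_k/|I_k|$ shows that $B_k'$ and $B_{k+1}'$ have length at least $|I_k|/(2N^4)$. Consequently
$$\mathcal E(\alpha_k-\alpha_{k+1})\le6+2\log\frac{|I_k|^2}{\beta_k\beta_{k+1}}\le C\big(\log N+\psi(\lambda_{k^*})\big),$$
where $k^*\in\{k,k+1\}$ indexes the endpoint of larger modulus.

The pairs $\{k,k+1\}$ belonging to negative intervals are disjoint. So replacing $e_{k^*}$ by $e_k-e_{k+1}$, for each interval just considered, is a unimodular change of basis. Apply Hadamard's inequality to $K$ in the new basis, and absorb the bounded factor $\gamma$ of each such interval into the last display. We obtain
$$D\le e^{o(N)}\prod_k\Big[\Big(S+2\sum_{j\ne k}\log(|\lambda_k-\lambda_j|+N^{-6})\Big)_++C\log N+C\psi(\lambda_k)\Big],$$
which implies (8).

For (9), let $R$ be the third smallest of the numbers $\langle\lambda_j\rangle$. Then $[-R,R]$ contains a negative interval, so $s\le2^NR^2\prod\langle\lambda_j\rangle$. Also $R^{N-2}\le\prod\langle\lambda_j\rangle$. Take logarithms. ∎

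Next put
$$\Gamma_k=S+2\log|p'(\lambda_k)|=Nt_N+2(N-2)\psi(\lambda_k)-\sum_{j\ne k}\chi(\lambda_k,\lambda_j). \tag{13}$$
Call $k$ *isolated* if $\Gamma_k\ge\sqrt N$ and $|\lambda_k-\lambda_j|\ge N^{-5}$ for all $j\neq k$. For such $k$ and $|x-\lambda_k|\le N^{-7}$,
$$p(x)\simeq p'(\lambda_k)(x-\lambda_k),\qquad q_j(x)\simeq\frac{x-\lambda_k}{x-\lambda_j}, \tag{14}$$
with relative errors $O(N^6|x-\lambda_k|)$. Hence
$$|B_k|=4e^{-\Gamma_k/2}\big(1+O(e^{-\sqrt N/3})\big),\qquad Q_{kj}=\delta_{kj}+O(e^{-\sqrt N/3}). \tag{15}$$

**Proposition 5.** Suppose that $N$ is large and all indices are isolated. Then $D=(1+o(1))\det'E$. Up to errors $O(e^{-\sqrt N/4})$, the entries of $E$ are those of the Gaudin matrix of the Bethe ansatz:
$$E_{kk}=\Gamma_k,\qquad E_{kl}=-2\log|\lambda_k-\lambda_l|\quad(k\neq l).$$
If also $\max_k\Gamma_k\le N^2$, then $D\ge e^{-o(N)}\prod_k\Gamma_k$.

*Proof.* Admissibility follows from (14), and $\det Q\to1$ from (15). Each $q_j$ has constant sign on each band, so (15) also shows that $\sigma^{e_l}$ has total variation at most $2$.

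Let $\alpha$ be the arcsine law on $B_k$. Then $E_{kl}=-2\int U_\alpha\,d\sigma^{e_l}$. We have $U_\alpha=\log(|B_k|/4)$ on $B_k$, and $U_\alpha=\log|\lambda_k-\lambda_j|+O(e^{-\sqrt N/3})$ on $B_j$ for $j\ne k$. This gives the entries of $E$.

Replace the diagonal of the Gaudin matrix by $12\log N$. The result is the energy matrix of the uniform laws on the circles $|z-\lambda_k|=N^{-6}$, so it is nonnegative on zero-sum vectors. On those vectors, therefore, $E\ge\operatorname{diag}(\Gamma_k-13\log N)$. Now use (4). ∎

## 4. The large deviation bounds

In this section $P\ge0$ and (A) holds. Put
$$v=we^{2P\psi},\qquad g_{\mu,t}=t+2\psi-\int\chi(\cdot,y)\,d\mu(y),\qquad F(\mu,t)=Pt-1+H\big(\mu\,|\,v\,(g_{\mu,t})_+\big).$$
Define $F^\eta$ in the same way, with $g^\eta_{\mu,t}$ in place of $(g_{\mu,t})_+$. If $\int\psi\,d\mu<\infty$ and $t=\ell+2\int\psi\,d\mu$, then
$$g_{\mu,t}=\ell+2U_\mu,\qquad F(\mu,t)=P\ell+J(\mu,\ell). \tag{16}$$

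Let $\pi=v(1+\psi)/z$, where $z$ is the normalizing constant. Then $F^\eta=H(\cdot|\pi)-\Phi^\eta$, with
$$\Phi^\eta(\mu,t)=1-Pt+\log z+\int\log\frac{g^\eta_{\mu,t}}{1+\psi}\,d\mu .$$
The kernel defining $g^\eta$ is bounded and continuous in $y$, and uniformly Lipschitz in $x$. So $g^\eta_{\mu,t}$ converges locally uniformly when $(\mu,t)$ converges weakly. With (7), this shows that $\Phi^\eta$ is bounded and weakly continuous on $\{|t|\le M\}$, for every $M$.

We use Sanov's theorem in the strong topology [DZ, §6.2]. It states that, under $\pi^{\otimes N}$, $\hat\mu$ satisfies the LDP with rate $H(\cdot|\pi)$, and that the level sets of this rate are strongly compact.

**Lemma 6.** If $F(\mu,t)<\infty$, then $\mu\in\mathcal M$, $g_{\mu,t}\ge0$ on $\mathbb R$, and $t\ge0$. The function $F$ is convex and not identically $+\infty$. For $P>0$ its level sets are compact.

*Proof.* Since $g_{\mu,t}\le t+2\psi$, condition (A) and the entropy inequality give $\int\psi\,d\mu<\infty$. Also $g_{\mu,t}>0$ holds $\mu$-a.e., so $\mu\in\mathcal M$. By (F2) with $\beta=0$, we have $g_{\mu,t}\ge0$ everywhere. In particular $t\ge g_{\mu,t}(0)\ge0$.

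Convexity follows from the joint convexity of $(\rho,g)\mapsto\rho\log(\rho/g)$ on $[0,\infty)^2$. The value $F(\mu,t)$ is finite if $t$ is large and $\mu$ is uniform on a bounded set on which $W$ is bounded.

By monotone convergence, $F^\eta\uparrow F$ as $\eta\downarrow0$. So the level sets of $F$ are compact within $\{|t|\le M\}$. Finally, (7) gives $F\ge Pt-\log(1+t_+)-C$. ∎

**Lemma 7.** For measurable $\mathcal B\subset\mathcal P(\mathbb R)\times[-M,M]$,
$$\lim_{\eta\downarrow0}\limsup_N\frac1N\log\int 1_{\mathcal B}(\hat\mu,t)\,e^{N(1-Pt)}\prod_k(vg^\eta_{\hat\mu,t})(\lambda_k)\,d\lambda\,dt\le-\inf_{\overline{\mathcal B}}F .$$

*Proof.* The integral equals $\int_{-M}^M\mathbb E_{\pi^{\otimes N}}[1_{\mathcal B}e^{N\Phi^\eta}]\,dt$. Sanov's upper bound extends to the product with the compact interval $[-M,M]$. Splitting the bounded range of $\Phi^\eta$ into short closed intervals gives the bound $-\inf_{\overline{\mathcal B}}F^\eta$. These infima increase to $\inf_{\overline{\mathcal B}}F$, by compactness of the level sets. ∎

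**Lemma 8.** Let $F(\mu,t)<\infty$, let $O$ be a strong neighbourhood of $\mu$, and let $\delta,M>0$. There are a probability density $\rho'$ and sets $\Omega_N\subset\mathbb R^N$, with $\rho'^{\otimes N}(\Omega_N)\to1$, on which $\hat\mu\in O$, $|\int\psi\,d(\hat\mu-\mu)|<\delta$, and
$$\frac D{N!}\prod_kv(\lambda_k)\ge e^{-N(F(\mu,t)-Pt+\delta)}\prod_k\rho'(\lambda_k)\quad\text{whenever }t+2\delta\le t_N\le M .$$

*Proof.* Let $\rho$ be the density of $\mu$ and $g=g_{\mu,t}$. Put $A=\{|x|\le R,\ \rho\le R'\}$, $a=\mu(A)$ and $\rho'=\rho1_A/a$. Since $\int\psi\,d\mu<\infty$, we can let $R,R'\to\infty$ in such a way that $(1-a)\psi(R)\to0$. For large $R$ and all $t'\ge t+2\delta$, we then have on $A$
$$a\,g_{\rho',t'}\ge g+(at'-t)-2(1-a)\psi\ge g+\delta/2 .$$
Take $R$ large enough that $\rho'$ is interior to $O$, and that the integrals of $\psi$ and $\log(\rho/vg)$ against $\rho'$ are within $\delta/2$ of their integrals against $\mu$.

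Sample the $\lambda_k$ independently from $\rho'$, which is bounded and compactly supported. With probability tending to one, all spacings exceed $N^{-5}$. A fourth moment bound conditional on $\lambda_k$, followed by a union bound, gives
$$\max_k\Big|\frac1N\sum_{j\ne k}\chi(\lambda_k,\lambda_j)-\int\chi(\lambda_k,y)\rho'(y)\,dy\Big|\to0\quad\text{in probability}. \tag{17}$$
By (13), with probability tending to one, $N(g(\lambda_k)+\delta/4)/a\le\Gamma_k\le CN$ for all $k$ and all allowed $t_N$. Proposition 5 gives
$$\frac D{N!}\prod_k\frac v{\rho'}(\lambda_k)\ge e^{N-o(N)}\prod_k\frac{vg}\rho(\lambda_k).$$
The law of large numbers finishes the proof. ∎

Now let $P>0$. With the eigenvalues in random order, the image of $Z_N\mathbb P_N$ in the variables $(\lambda,t_N)$ is
$$\frac N{N!}\,e^{-NPt_N}D\prod_kv(\lambda_k)\,d\lambda\,dt_N .$$
By (7) and (8), the mass of $\{t_N>M\}$ is at most $C^N\int_M^\infty e^{-NPt}(1+t)^Ndt$. By (9), on the support of $D$,
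$$e^{-NPt_N}\le C^Ne^{Nt_N}\prod_k\langle\lambda_k\rangle^{4(P+1)/(N-2)} .$$
So, by (A), the mass of $\{t_N<-M\}$ is at most $C^Ne^{-NM}$ for large $N$.

Both tails therefore decay at an arbitrarily large exponential rate as $M\to\infty$. On $\{|t_N|\le M\}$, (8) and Lemma 7 give the upper bound. Lemma 8, integrated over $t_N\in[t+2\delta,t+3\delta]$, gives the lower bound. We have proved:

**Proposition 9.** For $P>0$ we have $N^{-1}\log Z_N\to-\min F$. The pair $(\hat\mu,t_N)$ satisfies the LDP with good rate function $F-\min F$.

## 5. Proof of Theorem A

**Construction of $n_P$.** The free energy functional of the high-temperature β-ensemble can be written as
$$H(\mu|v)+\frac P2\iint\chi\,d\mu\,d\mu .$$
It is strictly convex, is not identically infinite, and has compact level sets. Let $\mu_P$ be its minimizer. Let $\mu^*$ be the probability density proportional to $v\exp(-P\int\chi(\cdot,y)\,d\mu_P(y))$.

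Let $\mu$ be $\mu^*$ conditioned on $\{|x|\le R,\ v\le R\}$. Vary $\mu_P$ along the segment towards $\mu$. Minimality and convexity of entropy give
$$0\le H(\mu|v)-H(\mu_P|v)+P\iint\chi\,d\mu_P\,d(\mu-\mu_P)=H(\mu|\mu^*)-H(\mu_P|\mu^*).$$
Letting $R\to\infty$ yields $\mu_P=\mu^*$. Thus $n_P=P\mu_P$ satisfies $n_P\le Cv$, belongs to $\mathcal M$, and solves (1).

**Uniqueness of the minimizer of $F$.** Let $\rho\in\mathcal M$ be a probability density that vanishes on $\{w=0\}$, and suppose $g=\ell+2U_\rho\ge0$ a.e. By (1) and the identity $2\int U_{n_P}\rho=\int gn_P-P\ell$,
$$P\ell+J(\rho,\ell)-c_P=\int\Big(\rho\log\frac\rho{n_Pg}-\rho+n_Pg\Big)dx\ \ge0 . \tag{18}$$
By Lemma 6, it follows that $F\ge c_P$, with equality exactly when $\rho=n_Pg$. For two such solutions,
$$\int n_P(g_1-g_2)^2=\int(\rho_1-\rho_2)(g_1-g_2)=-\mathcal E(\rho_1-\rho_2)\le0 .$$
Hence $\rho_1=\rho_2$ and $\ell_1=\ell_2$.

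**The value $c_P$ is attained.** Condition (A) also holds for $P'$ near $P$. Put
$$\xi=n_{P'}-n_P,\qquad u=c_{P'}-c_P+2U_\xi,$$
so that $n_{P'}=n_Pe^u$ a.e. If $P'>P$, then $u>0$ holds $\xi_+$-a.e. Applying (F2) to $\xi_+$ and $\xi_-$ gives $u\ge0$ a.e. Thus $n_P$ increases with $P$.

Since $\int n_P=P$, we get $n_{P'}\to n_P$ a.e. along monotone sequences $P'\to P$. Dominated convergence gives $U_\xi\to0$ a.e. and $\int\psi|\xi|\to0$. By (1), $c_{P'}\to c_P$.

For $P'\ne P$, the function $\rho=\xi/(P'-P)$ is a probability density. With $\ell=(c_{P'}-c_P)/(P'-P)$, we have $g=u/(P'-P)\ge0$. Write $\rho=y\,n_Pg$, where $y=(e^u-1)/u$ lies between $1$ and $e^u$. We have $y\log y-y+1\le y|u|$: for $u\ge0$ bound the left side by $y\log y$, and for $u<0$ by $1-e^u$. So (18) is at most
$$\int\rho|u|=|P'-P|\int\rho g\le|c_{P'}-c_P|+4\int\psi|\xi|\longrightarrow0 .$$
Therefore $\min F=c_P$.

As $F$ has compact level sets and a unique minimizer $(\nu_P,t_P)$, the difference quotients $\rho$ converge strongly to $\nu_P$. Statements 1–3 now follow from Proposition 9, (16) and the Borel–Cantelli lemma.

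**The converse.** Formula (3) gives $D(R\lambda,S-2N\log R)=D(\lambda,S)$. For $S_0$ large, $D\ge c>0$ on the set
$$|\lambda_1|\le1,\qquad \lambda_j\in[2j,2j+1]\ \ (j\ge2),\qquad S\in[S_0,S_0+1].$$
To see this, restrict (3) to the middle thirds of the $I_k$. Dilating this set by a large $R$ and using monotonicity of $w$ gives
$$Z_N\ge c'R^{2PN}\big(R\,w((2N+1)R)\big)^{N-1}.$$
So $Z_N<\infty$ forces $w(x)\le Cx^{-1-2PN/(N-1)}$ for large $x$. The left tail is treated in the same way, and (A) follows. ∎

## 6. Proof of Theorem B

**Goodness.** Now $\pi$ has all moments. By the entropy inequality, $\psi$ is uniformly integrable on level sets of $H(\cdot|\pi)$, so $\mu\mapsto\int\psi\,d\mu$ is continuous on them. Lemma 6 with $P=1$ and (16) show that $(\mu,\ell)\mapsto\ell+J(\mu,\ell)$ is convex and has compact level sets.

For the two bounds we use Section 4 with $P=0$. The unnormalized law of $\lambda$ is $\frac1{N!}D(\lambda,N\ell)\prod w(\lambda_k)\,d\lambda$, and $t_N=\ell+2\int\psi\,d\hat\mu$.

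**Upper bound.** By (7), (8) and Chebyshev's inequality, the event $\{\int(\psi-R)_+d\hat\mu>\delta\}$ has mass at most
$$\Big(Ce^{-a\delta}\int we^{3\psi+a(\psi-R)_+}\Big)^N$$
for every $a>0$. Choosing first $a$ and then $R$ large makes its exponential rate as negative as we wish.

Off this event, use that $g^\eta_{\mu,t}$ increases with $t$ to bound the right side of (8) by its average over $t\in[t_N,t_N+\delta]$. For a Borel set $\mathcal B$, apply Lemma 7 to
$$\Big\{(\mu,t):\ \mu\in\mathcal B,\ \ \ell\le t\le\ell+3\delta+2\int(\psi\wedge R)\,d\mu\Big\}.$$
This gives the bound $-\inf_{\overline{\mathcal B}}J(\cdot,\ell+3\delta)$. Let $\delta\to0$, using compactness of the level sets.

**Lower bound.** Suppose $J(\mu,\ell')<\infty$ with $\ell'<\ell$. Lemma 8, with $t=\ell'+2\int\psi\,d\mu$ and $4\delta<\ell-\ell'$, gives the lower bound $-J(\mu,\ell')$ for every neighbourhood of $\mu$. Since $\ell>\ell_*$, there is a pair $(\mu_0,\ell_0)$ with finite $J$ and $\ell_0<\ell$. Apply the bound just proved to $(1-\epsilon)(\mu,\ell)+\epsilon(\mu_0,\ell_0)$ and let $\epsilon\to0$. By convexity, we obtain $-J(\mu,\ell)$.

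**The minimizer.** The function $\varphi$ is convex, finite on $(\ell_*,\infty)$, and tends to $-\infty$ at $+\infty$. So it has a subgradient $-P<0$ at $\ell$. If $\mu$ minimizes $J(\cdot,\ell)$, then $(\mu,\ell)$ minimizes $P\ell+J$. By Section 5 it equals $(\nu_P,\ell_P)$.

Finally, if $\mu$ is uniform on a bounded set of measure $2R$ on which $W$ is bounded, then $U_\mu\ge\log R-1$. Thus $\ell_*\le2-2\log R$, which proves the last assertion. ∎

## 7. Proof of Theorem C

We follow the scheme of Laplace approximation for empirical measures [Bo], with additional estimates for the singular kernel. Write $\nu=\nu_P$, $n=n_P$ and $g=g_{\nu,t_P}$, so that $\nu=ng$. Norms and inner products are those of $L^2(\nu)$. Since $n\le Cv$, the hypothesis implies that $n$ and $\nu$ have bounded densities in the variable $\arctan x$.

### Step 1. Positivity of $g$

The function $g=\ell_P+2U_\nu$ is continuous on $\mathbb C$, and $g-2\psi$ is bounded on $\mathbb R$. In the upper half-plane, $g$ is the Poisson integral of its nonnegative boundary values. Harnack's inequality gives $g(x_0+ih)\ge h\,g(x_0+i)>0$ for $0<h\le1$. If $g(x_0)=0$, however, then
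$$g(x_0+ih)=h\int\log(1+u^{-2})\,(ng)(x_0+hu)\,du=o(h),$$
a contradiction. Hence $g\asymp1+\psi$ on $\mathbb R$, and $\theta=1/g$ is bounded and continuous.

Let $A$ be the Hilbert–Schmidt operator on $L^2(\nu)$ with kernel $a(x,z)=\theta(x)\chi(x,z)$. By (F1), the symmetrized kernel $\sqrt{\theta(x)}\chi(x,z)\sqrt{\theta(z)}$ is positive semidefinite. So $I+A$ is invertible and
$$\mathcal R:=\det{}_2(I+A)\,\langle1,(I+A)^{-1}\theta\rangle>0 .$$
Define $\mathcal T$ to be $I+A$ on the mean-zero subspace $L_0^2$, and put $\mathcal T1=\theta$. Then $\mathcal T$ is invertible on $L^2(\nu)$.

### Step 2. Comparison with independent points

Put $t_N=t_P+y/\sqrt N$ and
$$X=\theta\Big(\frac y{\sqrt N}-\int\chi(\cdot,z)\,d(\hat\mu-\nu)(z)\Big).$$
Then $S+2\log|p|=Ng(1+X)$. Integrating against $n$ and using (1) gives
$$e^{-PS}\prod_kw(\lambda_k)=e^{-Nc_P-N-N\int Xd\nu}\prod_kn(\lambda_k).$$
By Stirling's formula, the image of $e^{Nc_P}Z_N\mathbb P_N$ is
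$$(1+o(1))\,\Lambda_N\,\nu^{\otimes N}(d\lambda)\frac{dy}{\sqrt{2\pi}},\qquad \Lambda_N=\frac{D\,e^{-N\int Xd\nu}}{\prod_kNg(\lambda_k)} . \tag{19}$$

Let $\chi_N=\chi\wedge10\log N$. Define $G_k$ and $X_k$ by
$$G_k=Nt_N+2N\psi(\lambda_k)-\sum_{j\ne k}\chi_N(\lambda_k,\lambda_j)=Ng(\lambda_k)(1+X_k).$$
When all $G_k$ are positive,
$$\Lambda_N=\frac D{\prod G_k}\,e^{\Xi_N},\qquad \Xi_N=\sum_k\log(1+X_k)-N\int X\,d\nu .$$
Call $k$ *crowded* if $d(\lambda_k,\lambda_j)<N^{-5}$ for some $j\ne k$. If $k$ is not crowded, then $G_k=\Gamma_k+4\psi(\lambda_k)$.

### Step 3. The limit under $\nu^{\otimes N}$ for fixed $y$

With probability tending to one, no index is crowded. Also $\max|X_k|\to0$ in probability, as in (17). So Proposition 5 applies with probability tending to one.

Adding $2\psi(\lambda_k)+2\psi(\lambda_l)$ to $E_{kl}$ does not change $\det'E$. Up to negligible errors, the resulting matrix has diagonal $G_k$ and off-diagonal entries $\chi(\lambda_k,\lambda_l)$.

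For any kernel $k\in L^2(\nu^{\otimes2})$, we have in probability
$$\det{}_2\big(I+N^{-1}k(\lambda_i,\lambda_j)1_{i\ne j}\big)\to\det{}_2(I+k).$$
For bounded finite-rank kernels this is the law of large numbers. It extends to all kernels because the expected squared Hilbert–Schmidt norm of the matrix is at most $\|k\|^2$, and $\det_2$ is Lipschitz on Hilbert–Schmidt balls, uniformly in the dimension [Si, Theorem 9.2]. Dividing row $k$ by $G_k$ in (4), we obtain in probability
$$\frac D{\prod G_k}\to e^{\langle1,\theta\rangle}\det{}_2(I+A+\theta\otimes1)-\det{}_2(I+A)=\mathcal R .$$

Let $\zeta_N=\sqrt N(\hat\mu-\nu)$. For a kernel, a bar denotes centring under $\nu$ in the second variable, and $\circ$ denotes centring in both. When no index is crowded,
$$X_k=\frac{y\theta(\lambda_k)}{\sqrt N}-\frac1N\sum_{j\ne k}\bar a(\lambda_k,\lambda_j)+\frac{A1(\lambda_k)}N .$$
Taylor expansion gives, with an error tending to zero in probability,
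$$\Xi_N=y\zeta_N(\theta)-\frac1N\sum_{j\ne k}a^\circ(\lambda_k,\lambda_j)+\langle1,A1\rangle-\frac12\sum_kX_k^2+o(1).$$
For every square-integrable kernel $a$,
$$\mathbb E\Big(\frac1N\sum_{j\ne k}a^\circ(\lambda_k,\lambda_j)\Big)^2\le2\|a\|^2,\qquad \mathbb E\sum_k\Big(\frac1N\sum_{j:j\ne k}\bar a(\lambda_k,\lambda_j)\Big)^2\le\|a\|^2 .$$
So we may again approximate by bounded finite-rank kernels. The finite-dimensional central limit theorem gives $(\Xi_N,\zeta_N(f))\Rightarrow(\Xi,\zeta(f))$. Here $\zeta$ is white noise on $L^2_0$, extended by zero to constants, $I_2$ is the double Wiener integral, and
$$\Xi=y\zeta(\theta)-I_2(a^\circ)+\langle1,A1\rangle-\tfrac12\|y\theta-A\zeta\|^2 .$$

### Step 4. Identification of the limit

Give $y$ an independent standard Gaussian law, so that $\omega=\zeta-y1$ is white noise on $L^2(\nu)$. The operator $B=\mathcal T-I$ is Hilbert–Schmidt and $\mathcal T$ is invertible. Under these conditions, the linear case of Ramer's theorem ([Ra]; [Bg, §6.4]) states that
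$$|\det{}_2\mathcal T|\exp\big(-I_2(B)-\tfrac12\|B\omega\|^2\big)$$
is a probability density under which $\mathcal T\omega$ is white noise.

This density equals $\mathcal Re^{\Xi+y^2/2}$. For finite-rank $A$, that follows from the finite-dimensional identities
$$\det\mathcal T=\mathcal Re^{\operatorname{tr}A},\qquad \Xi+\tfrac12y^2=\operatorname{tr}A-\tfrac12\big(\|\mathcal T\omega\|^2-\|\omega\|^2\big).$$
The general case follows because both expressions are continuous in probability as $A$ varies in Hilbert–Schmidt norm.

The equations for $u$ in Theorem C say precisely that $\mathcal T^*u=f-\int f\,d\nu$. So $u$ exists, is unique, and $\zeta(f)=(\mathcal T\omega)(u)$. Therefore, for real $\sigma$,
$$\int\mathbb E\big[\mathcal Re^{\Xi}e^{i\sigma\zeta(f)}\big]\frac{dy}{\sqrt{2\pi}}=e^{-\sigma^2\|u\|^2/2}. \tag{20}$$
It remains to justify passing to the limit in (19).

### Step 5. Localization

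Fix $\kappa\in(0,\frac12)$ with $\|\mathcal Th\|^2\ge8\kappa\|h\|^2$ for all $h$. We will choose a small $\epsilon$, then a small $\delta$, and then a small neighbourhood $O$ of $(\nu,t_P)$. In bounds of the form $C\delta$, the constant is independent of $\delta$.

Choose $M$ such that, for all $x$,
$$\int(\chi(x,\cdot)-M)_+^2d\nu\le\delta^2,\qquad \int e^{(\chi(x,\cdot)-M)_+/4}d\nu\le e^{\delta/8}.$$
By trigonometric approximation, choose a symmetric, bounded, continuous finite-rank kernel $\chi^0$ with $|\chi^0-\chi\wedge M|\le\delta$. Put $\chi^1=\chi_N-\chi^0$, and let
$$\Omega_N=\Big\{(\hat\mu,t_N)\in O,\ \ \sup_x\int(\chi_N(x,\cdot)-M)_+\,d\hat\mu\le2\delta\Big\}.$$

The complement of $\Omega_N$ has exponentially small mass in (19). For the first condition this follows from Proposition 9. The second condition fails with $\nu^{\otimes N}$-probability at most $CN^6e^{-\delta N/8}$, by Chernoff's bound on an $N^{-6}$-net in $\arctan x$. On the other hand, $\Lambda_N\le e^{\delta N/16}$ on $O$ if $O$ is small. This follows from (8), because
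$$\int\log(g^\eta_{\mu,t}/g)\,d\mu-\int(g_{\mu,t}/g-1)\,d\nu$$
is continuous in $(\mu,t)$, and its value at $(\nu,t_P)$ tends to $0$ with $\eta$.

Define
$$Y=\theta\Big(\frac y{\sqrt N}-\int\chi^0(\cdot,z)\,d(\hat\mu-\nu)(z)\Big),\qquad M_k^{<}=-\frac\theta N\sum_{j<k}\bar\chi^1(\cdot,\lambda_j),$$
and define $M_k^>$ likewise with $j>k$. Then, uniformly,
$$X_k=(Y+M_k^<+M_k^>)(\lambda_k)+O(1/N),$$
$$N\int X\,d\nu=\sum_k\int(Y+M_k^<+M_k^>)\,d\nu+O(1).$$
On $\Omega_N$, for $O$ small, the supremum norms of $Y$, $M_k^<$ and $M_k^>$ are at most $C\delta$. Hence $|X_k|\le C\delta$ and $G_k\ge cN(1+\psi(\lambda_k))$.

### Step 6. The determinant on $\Omega_N$

Let $N_c$ be the number of crowded indices. We claim that on $\Omega_N$,
$$D\le C^{1+N_c}\prod_kG_k. \tag{21}$$
Use (10) with $s'=s/3$. By (12), $K_{kk}\le G_k+C$, so $\det K\le C\prod G_k$. Every uncrowded index is isolated, with $\Gamma_k\ge cN$. By (15) and (11), $|\det Q'|\le C2^{N_c}$.

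Consider a negative interval with uncrowded endpoints, and use the notation of Lemma 3 on the side adjacent to an endpoint $\lambda_k$. By (14), there is $c'>0$ such that, for $\tau\ge h-c'N$, the function $f(\tau)$ is within a factor $2$ of $|x-\lambda_k|/|x-\lambda_i|$. That ratio is nonincreasing in $\tau$. Hence $f\le C\mathcal N/N$ on $[h-c'N/2,h]$, and (6) gives (5) with constant $1+C/N$. There are at most $N_c$ other negative intervals, so $\Pi\le C^{1+N_c}$. This proves (21).

Under $\nu^{\otimes N}$, reveal the points one at a time. Each falls within $d$-distance $N^{-5}$ of an earlier point with conditional probability $O(N^{-4})$. The number $N_c$ is at most three times the number of such events, because a point has at most two mutually non-neighbouring neighbours. So $\mathbb E\,C^{N_c}$ is bounded in $N$, for every $C$.

### Step 7. Uniform integrability

Use $\log(1+x)\le x-(\frac12-\epsilon)x^2$ for $|x|\le C\delta$, together with $x^2\ge(1-\epsilon)x'^2-\epsilon^{-1}(x-x')^2$. On $\Omega_N$ we get $\Xi_N\le\Sigma^0+\Sigma^<+\Sigma^>+O(1)$, where
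$$\Sigma^0=N\int Y\,d(\hat\mu-\nu)-(\tfrac12-2\epsilon)N\int Y^2d\hat\mu,$$
$$\Sigma^<=\sum_k\Big(M_k^<(\lambda_k)-\int M_k^<d\nu+\frac2\epsilon M_k^<(\lambda_k)^2\Big),$$
and $\Sigma^>$ is defined likewise.

*The finite-rank part.* Let $V\subset L^2_0$ be the finite-dimensional span of the centred versions of $\theta$, $\chi^0(\cdot,z)$ and $\theta\chi^0(\cdot,z)$, $z\in\mathbb R$. Let $z_N\in V$ represent $\zeta_N$ on $V$. Then $\sqrt NY=y\theta-A^0z_N$, where $A^0$ has kernel $\theta\chi^0$ and $\|A-A^0\|\le C\delta$.

Since $Y$ lies in a fixed finite-dimensional space, $\int Y^2d\hat\mu\ge(1-\epsilon)\|Y\|^2$ almost surely on $O$, if $O$ is small. For small $\epsilon$ and $\delta$, it follows that
$$\Sigma^0\le\tfrac12\|z_N\|^2-\tfrac12\|z_N-\sqrt NY\|^2+3\epsilon N\|Y\|^2\le(\tfrac12-\kappa)\|z_N\|^2-\kappa y^2 .$$
Bernstein's inequality, applied on a finite net of the unit sphere of $V$, gives $\delta'>0$ such that
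$$\nu^{\otimes N}(\|z_N\|>x)\le Ce^{-(1/2-\kappa/4)x^2}\quad\text{for }x\le\delta'\sqrt N .$$
Shrink $O$ so that $\|z_N\|\le\delta'\sqrt N$ on it. Then $1_{\Omega_N}e^{\Sigma^0}$ has norm $O(e^{-\kappa y^2})$ in $L^{1+\kappa}(\nu^{\otimes N})$.

*The singular part.* Define $q$ by $\frac1{1+\kappa}+\frac3q=\frac1{1+\kappa/2}$. The function $M_k^<$ depends only on $\lambda_1,\dots,\lambda_{k-1}$. Replace it by $0$ whenever its supremum norm exceeds $C\delta$. This changes nothing on $\Omega_N$.

For small $\delta$, successive conditioning and the inequality $e^x\le1+x+x^2$ for $|x|\le1$ give
$$\mathbb E\exp\Big(2q\Sigma^<-C_{q,\epsilon}\sum_k\|M_k^<\|^2\Big)\le1 .$$
By the Cauchy–Schwarz and Jensen inequalities,
$$\big(\mathbb E\,1_{\Omega_N}e^{q\Sigma^<}\big)^2\le\max_k\mathbb E\exp\big(C_{q,\epsilon}N\|M_k^<\|^2\big).$$
Before the replacement, $NM_k^<$ is a sum of at most $N$ independent centred vectors in $L^2(\nu)$, each of norm at most $C\delta$. The bounded differences inequality gives
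$$\nu^{\otimes N}\big(\sqrt N\|M_k^<\|>C\delta(1+x)\big)\le e^{-x^2/2}.$$
So the last expectation is bounded if $\delta$ is small. Reversing the order of the indices handles $\Sigma^>$.

*Conclusion.* Hölder's inequality and Step 6 now give
$$\|1_{\Omega_N}\Lambda_N\|_{L^{1+\kappa/2}(\nu^{\otimes N})}\le Ce^{-\kappa y^2},$$
uniformly in $y$ and in large $N$. For fixed $y$, we also have $\nu^{\otimes N}(\Omega_N)\to1$. By Step 3, uniform integrability, dominated convergence in $y$, and (20),
$$e^{Nc_P}Z_N\,\mathbb E_{\mathbb P_N}\big[e^{i\sigma\zeta_N(f)}\big]\longrightarrow e^{-\sigma^2\|u\|^2/2}.$$
Taking $\sigma=0$ gives the asymptotics of $Z_N$, and general $\sigma$ then gives the central limit theorem. ∎
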